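\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[A short construction of a change of variable]{A short construction of the change of variable for Dahlberg-Kenig-Pipher operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feneuil proved that a Dahlberg-Kenig-Pipher operator on the upper half space can be transformed, by a bi-Lipschitz map that fixes the boundary, into a Carleson perturbation of an operator of the same type whose last row is $(0,\dots,0,1)$. We give a short proof, with the same control of the constants. The map is defined by one formula, an infimal convolution of the last row with the hyperbolic distance. The coefficients are never mollified, and there is no iteration.
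\end{abstract}

\maketitle

\noindent{\bf Key words:} Dahlberg-Kenig-Pipher operators, Carleson perturbations, bi-Lipschitz maps, Lipschitz truncation.

\medskip\noindent
AMS classification: 35J25.

\tableofcontents

\section{Introduction}

Let $L=-\diver \A\nabla$ be a uniformly elliptic operator on $\R^n_+=\{(x,t)\in\R^{n-1}\times(0,\infty)\}$, $n\geq 2$. It is called a Dahlberg-Kenig-Pipher (DKP) operator when $t|\nabla\A|^2\,dx\,dt$ is a Carleson measure. Kenig and Pipher \cite{KP01} solved the $L^p$ Dirichlet problem for these operators, for some $p<\infty$. The regularity problem was settled by Dindo\v s, Hofmann and Pipher \cite{DHP} and by Mourgoglou, Poggi and Tolsa \cite{MPT}.

Many arguments in this theory require the last row of $\A$ to be $(0,\dots,0,1)$. In \cite{KP01} this is arranged by introducing a drift. Feneuil \cite{Fen22} showed that one can change variables instead, and that the resulting error is a Carleson perturbation in the sense of \cite{FKP}. His construction and its variants were later applied to the regularity problem in \cite{DFM,DHP,Fen23}.

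The algebra behind the result is simple. If $a$ is the last row of a smooth part of $\A$, the map
\begin{equation}\label{naive}
\rho_0(x,t):=(x,0)+t\,a(x,t)
\end{equation}
formally produces the desired last row. The difficulty is that $\rho_0$ need not be injective when $t\nabla a$ is large. We know of two ways around it. In \cite{Fen22}, the coefficients are mollified, and $\rho_0$ is then replaced by a composition of many maps close to the identity, with the Carleson bounds carried through each of them. The shortest proof known to us is in \cite[Section 2.4]{Fen23}. There the mollified coefficients are averaged a second time, over a long range of scales, so that $t\nabla a$ becomes small and one map suffices. One then has to estimate the derivatives of this average, both pointwise and in Carleson norm, as well as its distance to the original coefficients.

We take the form \eqref{naive} of the map from \cite{Fen22}, and the idea of first making $a$ vary slowly from \cite{Fen23}. Our observation is that no averaging is needed. Near a point where the Carleson density of the coefficients exceeds a fixed threshold, \emph{every} bounded error is admissible. It is therefore enough to find a bi-Lipschitz map that \emph{equals} $\rho_0$ away from those points, and McShane's formula \cite{McS}, written for the hyperbolic distance, provides one. Modifying a function only where a maximal function of its gradient is large is the classical idea of Lipschitz truncation, see \cite{AF}. We have not seen it used for the present purpose.

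\medskip

We now fix the terminology, which is that of \cite{Fen22}. Points of $\R^n_+$ are written $X=(x,t)$ and $Y=(y,s)$, matrices carry the Hilbert-Schmidt norm, and suprema of measurable functions are essential suprema. We set
\[
T(x,r):=B(x,r)\times(0,r),\qquad W(X):=B(x,t)\times(t/2,2t).
\]

\begin{definition}
A function $f$ on $\R^n_+$ belongs to $CM(M)$ if
\[
\iint_{T(x,r)}|f(y,s)|^2\,\frac{dy\,ds}{s}\leq Mr^{n-1}\qquad\text{for all }x\in\R^{n-1},\ r>0.
\]
It belongs to $CM_{sup}(M)$ if $f_{sup}(X):=\sup_{W(X)}|f|$ belongs to $CM(M)$.
\end{definition}

The operator $L$ is uniformly elliptic with constant $C_A$ if $\A$ takes its values, almost everywhere, in the set $\E$ of real matrices $A$ such that
\begin{equation}\label{ellip}
A\xi\cdot\xi\geq C_A^{-1}|\xi|^2\quad\text{and}\quad|A\xi\cdot\zeta|\leq C_A|\xi||\zeta|\qquad\text{for }\xi,\zeta\in\R^n.
\end{equation}
Let $\rho$ be a bi-Lipschitz bijection of $\R^n_+$, with Jacobian matrix $D\rho=(\partial_j\rho_i)_{i,j}$. Changing variables in the weak formulation shows that $Lu=0$ if and only if $L_\rho(u\circ\rho)=0$. Here the \emph{conjugate operator} $L_\rho=-\diver\A_\rho\nabla$ is given by
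\begin{equation}\label{conj}
\A_\rho=\Phi(D\rho,\A\circ\rho),\qquad \Phi(P,A):=|\det P|\,P^{-1}AP^{-T}.
\end{equation}

The statement that we reprove is the main result of \cite{Fen22}.

\begin{proposition}\label{Main}
Let $L=-\diver\A\nabla$ be uniformly elliptic on $\R^n_+$ with constant $C_A$. Suppose that $\A=\B+\C$ with $|t\nabla\B|+|\C|\in CM_{sup}(M)$. Then there is a bi-Lipschitz bijection $\rho$ of $\R^n_+$, extending continuously to the identity on $\R^{n-1}$, such that $\A_\rho=\B_\rho+\C_\rho$ with
\[
\B_\rho=\begin{pmatrix}\B_{1,\rho}&\B_{2,\rho}\\0&1\end{pmatrix}
\qquad\text{and}\qquad
|t\nabla\B_\rho|+|\C_\rho|\in CM_{sup}(CM).
\]
The constant $C$ and the Lipschitz constants of $\rho$ and $\rho^{-1}$ depend only on $n$ and $C_A$.
\end{proposition}

\noindent{\em Remarks:}
\begin{enumerate}[(i)]
\item The matrix $\B_\rho$ is explicit, see \eqref{Brho}, and uniformly elliptic. The bound on $|t\nabla\B_\rho|+|\C_\rho|$ is pointwise, see \eqref{pointwise}.
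\item The only integral estimate in the proof is the familiar fact that the size of the Whitney regions does not matter (Lemma \ref{enlarge}). The earlier proofs need a form of it too.
\item The paper \cite{Fen23} starts from a weaker hypothesis, on the $L^2$ oscillations of $\A$. In that setting one preliminary mollification at scale $t$ is still needed, and we do not simplify that step.
\end{enumerate}

Section \ref{S2} contains the proof, and Section \ref{S3} records two consequences of it. We write $F\lesssim G$ when $F\leq CG$ with $C$ depending only on $n$ and $C_A$.

\section{Proof of Proposition \ref{Main}}\label{S2}

Let $d$ be the hyperbolic distance on $\R^n_+$, for which the length element is $|dX|/t$. Its open balls $D(X,R)$ are relatively compact in $\R^n_+$, and the maps $Z\mapsto(x,0)+tZ$ are isometries. Using the segment $[X,Y]$ as a path gives
\begin{equation}\label{segment}
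\min(s,t)\,d(X,Y)\leq|X-Y|.
\end{equation}
Put $f_R(X):=\sup_{D(X,R)}|f|$. A path from $X$ of length less than $R$ stays in $D(X,R)$, so a locally Lipschitz function $g$ satisfies
\begin{equation}\label{mvt}
|g(X)-g(Y)|\leq d(X,Y)\,(t\nabla g)_R(X)\qquad\text{for }Y\in D(X,R).
\end{equation}
For $q\in\R^n_+$, let $P_q$ be the identity matrix with its last column replaced by $q$, that is
\[
P_qX=(x,0)+tq.
\]

\begin{lemma}\label{enlarge}
For each $R>0$ there is $C_R=C(n,R)$ such that
\[
\iint_{T(x,r)}|(f_R)_{sup}|^2\,\frac{dy\,ds}{s}\leq C_R\iint_{T(x,C_Rr)}|f_{sup}|^2\,\frac{dy\,ds}{s}
\]
for all $f$, $x$ and $r$. In particular, $f\in CM_{sup}(M)$ implies $f_R\in CM_{sup}(C_R^nM)$.
\end{lemma}

\begin{proof}
By \eqref{segment} we have $W(X)\subset D(X,3)$, so $(f_R)_{sup}\leq f_{R+3}$. Cover $D(e_n,R+3)$, where $e_n=(0,1)$, by finitely many sets $W(q_i)$. The isometry $Z\mapsto(x,0)+tZ$ sends $e_n$ to $X$ and $W(q_i)$ to $W(P_{q_i}X)$. Hence $f_{R+3}^2\leq\sum_i(f_{sup}\circ P_{q_i})^2$. Finally, each $P_q$ preserves the measure $dy\,ds/s$ and maps $T(x,r)$ into $T(x,(1+|q|)r)$.
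\end{proof}

Now let $\A=\B+\C$ be as in the proposition, and set $f:=|t\nabla\B|+|\C|$. Since $f_{sup}$ is finite almost everywhere, $f$ is locally bounded and $\B$ is locally Lipschitz.

\medskip

\noindent{\bf Step 1: We may assume that $\B$ is elliptic.}
The set $\E$ defined by \eqref{ellip} is compact and convex. The nearest point projection $\pi$ onto $\E$ is therefore $1$-Lipschitz, and $\pi(\A)=\A$. So replacing $\B$ by $\pi(\B)$ and $\C$ by $\A-\pi(\B)$ does not increase $f$, and we may assume that $\B$ takes values in $\E$. Write
\[
\B=\begin{pmatrix}B_1&B_2\\B_3&b\end{pmatrix},\qquad a:=(B_3,b),
\]
where $b$ is scalar. The last row $a$ takes values in the box $Q:=[-C_A,C_A]^{n-1}\times[C_A^{-1},C_A]$.

\medskip

\noindent{\bf Step 2: Construction of $\rho$.}
Fix $K\geq1$ with $|P_q|,|P_q^{-1}|\leq K$ for all $q\in Q$, and let $\epsilon:=(2K\sqrt n)^{-1}$. Define $\alpha=(\alpha_1,\dots,\alpha_n)$ and $\rho$ by
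\begin{equation}\label{defrho}
\alpha_j(X):=\inf_{Y\in\R^n_+}\big\{a_j(Y)+\epsilon\,d(X,Y)\big\},\qquad
\rho(X):=(x,0)+t\,\alpha(X).
\end{equation}
Since $\inf a_j\leq\alpha_j\leq a_j$, the function $\alpha$ takes values in $Q$. Thus $\rho$ maps $\R^n_+$ into itself and extends continuously to the identity on the boundary.

Each $\alpha_j$ is an infimum of $\epsilon$-Lipschitz functions for $d$, so it is $\epsilon$-Lipschitz for $d$. Take two points $X,Y$, labelled so that $s\leq t$. Since $\rho(X)=P_{\alpha(X)}X$, we get from \eqref{segment}
\[
\big|\rho(X)-\rho(Y)-P_{\alpha(X)}(X-Y)\big|=s\,|\alpha(X)-\alpha(Y)|\leq\frac{|X-Y|}{2K}.
\]
By the choice of $K$, it follows that
\begin{equation}\label{bilip}
(2K)^{-1}|X-Y|\leq|\rho(X)-\rho(Y)|\leq2K|X-Y|.
\end{equation}
To see that $\rho$ is onto, let $Z\in\R^n_+$. The continuous map $q\mapsto\alpha(P_q^{-1}Z)$ sends $Q$ into itself, so it has a fixed point $q$ by Brouwer's theorem. Then $X:=P_q^{-1}Z$ satisfies $\rho(X)=P_qX=Z$.

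\medskip

\noindent{\bf Step 3: The decomposition of $\A_\rho$.}
With $\Phi$ as in \eqref{conj}, set $\B_\rho:=\Phi(P_a,\B)$ and $\C_\rho:=\A_\rho-\B_\rho$. We compute
\begin{equation}\label{Brho}
\begin{split}
\B_\rho=(bP_a^{-1})(\B P_a^{-T})
&=\begin{pmatrix}bI&-B_3^T\\0&1\end{pmatrix}
\begin{pmatrix}B_1-b^{-1}B_2B_3&b^{-1}B_2\\0&1\end{pmatrix}\\
&=\begin{pmatrix}bB_1-B_2B_3&B_2-B_3^T\\0&1\end{pmatrix}.
\end{split}
\end{equation}
So $\B_\rho$ has the required form, and $|t\nabla\B_\rho|\lesssim f$. The matrices $P_a$, $D\rho$ and their inverses are bounded, by \eqref{bilip} in the case of $D\rho$. Since $\Phi$ is smooth, it is Lipschitz on compact subsets of $GL_n(\R)\times\R^{n\times n}$. Therefore, almost everywhere,
\begin{equation}\label{Crho}
|\C_\rho|\lesssim|D\rho-P_a|+|\A\circ\rho-\B|\lesssim1.
\end{equation}

\medskip

\noindent{\bf Step 4: The Carleson estimate.}
Fix $R=R(n,C_A)$ such that $\epsilon(R-1)\geq2C_A$ and $Q\subset D(e_n,R)$. By the second condition and the isometry $Z\mapsto(x,0)+tZ$, we have $\rho(X)\in D(X,R)$. Since $\rho^{-1}$ preserves null sets, both $f(X)$ and $f(\rho(X))$ are at most $f_R(X)$ for almost every $X$. We claim that
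\begin{equation}\label{pointwise}
|t\nabla\B_\rho|+|\C_\rho|\lesssim f_R\qquad\text{almost everywhere.}
\end{equation}
Only $\C_\rho$ remains to be estimated. Where $f_R(X)>\epsilon$, the bound $|\C_\rho|\lesssim1$ in \eqref{Crho} is already enough.

Suppose that $f_R(X)\leq\epsilon$. For $X'\in D(X,1)$ and any $Y\in\R^n_+$, we have
\[
a_j(X')\leq a_j(Y)+\epsilon\,d(X',Y).
\]
Indeed, if $d(X',Y)<R-1$ this follows from \eqref{mvt}, because $D(X',R-1)\subset D(X,R)$. Otherwise it holds because $\epsilon\,d(X',Y)\geq2C_A$. Taking the infimum over $Y$ shows that $\alpha=a$ on $D(X,1)$, so $\rho$ agrees near $X$ with the map \eqref{naive}. At almost every such $X$ we therefore have
\[
|D\rho-P_a|=|t\nabla a|\leq f_R
\]
and, by \eqref{mvt} again,
\[
|\A\circ\rho-\B|\leq|\C\circ\rho|+|\B\circ\rho-\B|\leq(1+R)f_R.
\]
Inserting these two bounds in \eqref{Crho} proves \eqref{pointwise}. By Lemma \ref{enlarge}, $f_R\in CM_{sup}(CM)$, and the proposition follows. \qed

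\section{Applications}\label{S3}

\subsection{Regularity problem}

To treat the regularity problem for matrices of the form $\operatorname{diag}(b^{-1}I,b)$, the paper \cite{Fen22} runs its iteration a second time and reduces them to Carleson perturbations of the identity. Formula \eqref{Brho} gives this reduction directly.

\begin{corollary}
Let $\A=\begin{pmatrix}B_1&B_2\\B_3&b\end{pmatrix}$ be symmetric and uniformly elliptic, with $t\nabla\A\in CM_{sup}(M)$ and $bB_1-B_2B_3=I$. Then the map \eqref{defrho} satisfies $\A_\rho-I\in CM_{sup}(CM)$, with $C=C(n,C_A)$.
\end{corollary}

\begin{proof}
Take $\B=\A$ and $\C=0$. Step 1 leaves $\B$ unchanged, and \eqref{Brho} reads $\B_\rho=I$.
\end{proof}

As explained in \cite{Fen22}, the perturbation theorem of \cite{KP95} then yields the solvability of the regularity problem in some $L^q$, $q>1$. That conclusion is now a special case of \cite{DHP}.

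\subsection{Other Carleson conditions}

Say that $f\in CM_{sup}$ has \emph{vanishing trace} if
\[
\lim_{r\to0}\ \sup_{x\in\R^{n-1}}\ r^{1-n}\iint_{T(x,r)}|f_{sup}|^2\,\frac{dy\,ds}{s}=0.
\]

\begin{corollary}
Let $\A=\B+\C$ be uniformly elliptic.
\begin{enumerate}[(a)]
\item In Proposition \ref{Main}, if $|t\nabla\B|+|\C|$ has vanishing trace, then so does $|t\nabla\B_\rho|+|\C_\rho|$.
\item If $t\nabla\B\in CM_{sup}(M)$ and we only assume $\C\in CM(M)$, then the conclusion of Proposition \ref{Main} holds with $t\nabla\B_\rho\in CM_{sup}(CM)$ and $\C_\rho\in CM(CM)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{pointwise} and Lemma \ref{enlarge}.

For (b), the projection in Step 1 increases neither $|\nabla\B|$ nor $|\C|$, so we may assume that $\B$ is elliptic. Apply Proposition \ref{Main} to $-\diver\B\nabla$, with zero perturbation. Since $\Phi$ is linear in its second variable, $\A_\rho$ differs from the conjugate of $\B$ by $\Phi(D\rho,\C\circ\rho)$, whose norm is $\lesssim|\C\circ\rho|$. The map $\rho$ is bi-Lipschitz, its last coordinate is comparable to $t$, and it sends $T(x,r)$ into $T(x,Cr)$. A change of variable then gives $\C\circ\rho\in CM(CM)$.
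\end{proof}

\end{document}
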